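# A Short Proof of Global $C^\infty$ Irregularity for Worm Domains

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $\Omega\subset\mathbf C^n$ be a smoothly bounded pseudoconvex domain. Denote by $N$ the $\bar\partial$–Neumann operator on $(0,1)$ forms, by $B$ the Bergman projection, and by $K$ the Bergman kernel, all for the Euclidean metric. The two operators are linked by Kohn's formula
$$
Bf=f-\bar\partial^*N\bar\partial f,\qquad f\in C^\infty(\overline\Omega), \tag{0.1}
$$
in which $\bar\partial^*$ acts as a first order differential operator with constant coefficients (see [BS3, §§2–3]).

Both operators preserve $C^\infty(\overline\Omega)$ if $\Omega$ has finite type [Ca], or has a defining function plurisubharmonic on the boundary [BS2]. This property governs the boundary behavior of biholomorphic maps [BL]. Christ [Ch] proved that it fails on the worm domains of Diederich and Fornæss [DF],
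$$
\mathcal W=\{z\in\mathbf C^2:\ z_2\ne0,\ \ |z_1+e^{i\log|z_2|^2}|^2<1-\phi(\log|z_2|^2)\}.
$$
Here, as usual [Ki], [KP], $\phi\ge0$ is a smooth convex function whose zero set is an interval $[-r,r]$, and $r>0$ is arbitrary. We give an elementary proof of Christ's theorem, in the following sharper form.

**Theorem.** *Let $\mathcal W$ be any worm domain, and let $m$ be the integer part of $\pi/(2r)$. There is a point $p\in\mathcal W$ for which $\partial_{z_1}^mK(\cdot,p)$ is unbounded on $\mathcal W$. Consequently there is $f\in C_0^\infty(\mathcal W)$ such that neither $Bf$ nor $N\bar\partial f$ is smooth on $\overline{\mathcal W}$. In particular, $B$ and $N$ fail to preserve $C^\infty(\overline{\mathcal W})$.*

The proof is a count of linear conditions. Holomorphic functions invariant under rotation of $z_2$ form a weighted Bergman space in one variable. If $K$ were smooth in its first argument, some nontrivial combination of any $m+1$ reproducing kernels of that space would have vanishing Taylor coefficients of orders $0,\dots,m-1$ at $z_1=0$. But as the poles approach $z_1=0$, such decay imposes $m+1$ independent conditions, the extra one coming from the winding of the worm. A normal families argument carries this obstruction back from the limit to $\mathcal W$.

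Christ's proof establishes *a priori* Sobolev estimates for $N$ by microlocal analysis on the boundary. It relies on the reduction in [CNS] and on subelliptic estimates, and it reaches a contradiction through [BS1] and Barrett's theorem [B] that $B$ is unbounded on Sobolev spaces of high order. None of these is needed here. Apart from (0.1), we use only basic function theory and the injectivity of the Fourier transform.

Several ideas are borrowed. The passage to a weighted space on a strip, and the symbol $D$ of §2, go back to Kiselman [Ki] and Barrett [B]. Dilation in $z_1$ is Barrett's device. The principle that decay known *a priori* can be controlled uniformly, provided its exponent avoids a discrete set, is Christ's. Rescaling where a weighted norm is nearly attained and then invoking a Liouville theorem is a standard method [Sim], and the counting of exponents is familiar from elliptic theory on cylindrical ends [LM].

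In related work, Siu [Siu] showed by another method that on a suitably constructed worm domain $B$ can send a smooth function to one that is not Hölder continuous. Chen [Che] and Ligocka [L] proved that $K$ does not extend smoothly to the boundary as a function of both variables.

§1 reduces the Theorem to a proposition in one complex variable. §2 treats the limiting problem, and §3 proves the proposition.

## 1. Reduction to One Variable

Write $x=\log|z_2|^2$, so that $\mathcal W$ is defined by
$$
\rho=|z_1|^2+2\operatorname{Re}(z_1e^{-ix})+\phi(x)<0 .
$$
We recall from [DF], [KP] why $\mathcal W$ is a smoothly bounded pseudoconvex domain. By convexity $\{\phi<1\}$ is a bounded interval and $\phi'\neq0$ where $\phi=1$, which gives boundedness and smoothness. In the local coordinate $\eta=2\log z_2=x+iy$,
$$
e^y\rho=|z_1e^{-i\eta/2}|^2+2\operatorname{Re}(z_1e^{-i\eta})+e^y\phi(x),
$$
and this is plurisubharmonic because $\phi''+\phi\ge0$.

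On $\mathcal W$ we have $\operatorname{Re}(-z_1e^{-ix})>0$. A holomorphic function $w=u+iv$ is therefore defined on $\mathcal W$ by
$$
z_1=-e^w,\qquad |v-x|<\pi/2 .
$$
The letters $u,v$ will always denote the real and imaginary parts of $w$. The map $z\mapsto(w,z_2)$ takes $\mathcal W$ biholomorphically onto $\{(w,z_2):x\in I(w)\}$, where
$$
I(w)=\{x:\ |v-x|<\pi/2,\ \ e^u+e^{-u}\phi(x)<2\cos(v-x)\}.
$$
Each $I(w)$ is an interval, since $\phi$ is convex and the cosine is concave on $(-\pi/2,\pi/2)$. Set
$$
\Sigma=\{w:I(w)\ne\emptyset\},\qquad \omega(w)=\pi\int_{I(w)}e^x\,dx,\qquad
\omega_\infty(v)=\pi\int_{|x|<r,\ |v-x|<\pi/2}e^x\,dx .
$$
The function $\omega_\infty$ is continuous, and is positive exactly when $|v|<b$, where $b=r+\pi/2$.

**Lemma 1.** (i) *$\omega$ is bounded, and $\Sigma\subset\{u<\log2,\ |v|<R\}$ for some $R<\infty$. If $w\in\Sigma$, then $\Sigma$ contains the ray $(-\infty,u]$ and the segment $[u,w]$.*

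(ii) *As $u\to-\infty$, $\omega(u+iv)\to\omega_\infty(v)$ uniformly in $v$. For each $\delta>0$, $\omega$ vanishes where $|v|\ge b+\delta$ and $u$ is sufficiently negative.*

*Proof.* If $x\in I(w)$, then $\phi(x)<1$ and $e^u<2$. This gives the bounds in (i). The ray lies in $\Sigma$ because $0\in I(u')$ for all real $u'<\log 2$. Moreover $x\in I(u+iv')$ for $v'$ between $v$ and $x$. Also $v'\in I(u+iv')$ for $v'$ between $x$ and $0$, since $\phi(v')\le\phi(x)$ there. These two ranges of $v'$ cover the interval between $v$ and $0$.

For (ii), note that $x\in I(w)$ forces $\phi(x)<2e^u$, hence $|x|\le r+o(1)$. Conversely, $x\in I(w)$ whenever $|x|\le r$ and $|v-x|<\arccos(e^u/2)=\pi/2-o(1)$. The terms $o(1)$ depend only on $u$, and both assertions follow. ∎

Let $F$ be holomorphic on $\mathcal W$ and invariant under rotation of $z_2$. For fixed $w$ it is constant on the annulus $\{x\in I(w)\}$. Thus $F=e^{-w}G(w)$ with $G$ holomorphic on $\Sigma$, and
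$$
\int_{\mathcal W}|F|^2\,dV=\int|G|^2\,\omega .
$$
Here and below, an integral against a weight is taken with respect to $du\,dv$, over the set where the weight is positive. This identifies the invariant part of the Bergman space with the space $\mathcal H$ of holomorphic functions on $\Sigma$ for which the right side is finite.

For $a<0$ let $p_a=(-e^a,1)\in\mathcal W$, a point at which $w=a$. Let $F_a$ be the average of $K(\cdot,p_a)$ over rotations of $z_2$, and put $k_a=e^{a+w}F_a\in\mathcal H$. Since $F_a$ reproduces the value at $p_a$ of each invariant function in the Bergman space,
$$
\int k_a\overline H\,\omega=\overline{H(a)}\qquad\text{for all }H\in\mathcal H. \tag{1.1}
$$

**Proposition 1.** *If $a$ is sufficiently negative, then no combination $G=\sum_{j=0}^mc_jk_{a-j}$ with $(c_0,\dots,c_m)\ne0$ is $O(e^{(m+1)u})$ on $\Sigma$.*

*Proof of the Theorem, granting Proposition 1.* Fix such an $a$, and suppose that $\partial_{z_1}^mK(\cdot,p_{a-j})$ is bounded for each $j=0,\dots,m$. Let $G=\sum c_jk_{a-j}$ and $F=e^{-w}G$. Then $\partial_{z_1}^mF$ is bounded.

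By Lemma 1, each $w\in\Sigma$ is joined to $-\infty$ within $\Sigma$ by the path $(-\infty,u]\cup[u,w]$. The image of this path in the $z_1$ plane lies in $\{|z_1|\le e^u\}$ and has length at most $(1+R)e^u$. In particular the $m$ derivatives $\partial_{z_1}^lF$, $0\le l<m$, have limits as $w\to-\infty$ along the real axis.

These limits depend linearly on $c\in\mathbf C^{m+1}$, so some $c\ne0$ makes all of them vanish. Integrating $m$ times along the paths gives $F=O(e^{mu})$. Hence $G=O(e^{(m+1)u})$, contrary to Proposition 1. So $\partial_{z_1}^mK(\cdot,p)$ is unbounded for one of the points $p=p_{a-j}$.

Choose $f\in C_0^\infty(\mathcal W)$ radial about $p$, with integral $1$, and supported in a ball contained in $\mathcal W$. By the mean value property $Bf=K(\cdot,p)$, so $Bf\notin C^\infty(\overline{\mathcal W})$. By (0.1), $N\bar\partial f$ is not smooth on $\overline{\mathcal W}$ either. ∎

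## 2. The Limiting Problem

For entire functions $\psi$ and real $u$ define
$$
T\psi(u)=\int\psi(u-2iv)\,\omega_\infty(v)\,dv .
$$
If $\psi(w)=e^{-sw}$, then $T\psi(u)=D(s)e^{-su}$, where
$$
D(s)=\int e^{2isv}\omega_\infty(v)\,dv
=\pi\int_{-r}^re^{(1+2is)x}\,dx\int_{-\pi/2}^{\pi/2}e^{2isy}\,dy
=2\pi\,\frac{\sinh\big((1+2is)r\big)}{1+2is}\cdot\frac{\sin\pi s}{s}.
$$
The zeros of $D$ are the points $l$ and $\frac{l\pi}{2r}+\frac i2$, for integers $l\ne0$.

Fix $\sigma$ with $\pi/(2r)<\sigma<m+1$ such that
$$
D(\sigma+i\xi)\ne0\ \text{ for all }\xi\in\mathbf R,\qquad\text{and}\qquad\cos(2\sigma b)\ne0. \tag{2.1}
$$
Only finitely many values in that interval are excluded. Since $\sigma>m$, the strip $0<\operatorname{Re}s<\sigma$ contains the $m+1$ zeros
$$
1,\ \dots,\ m,\quad \tfrac{\pi}{2r}+\tfrac i2 . \tag{2.2}
$$

For $\tau\in\mathbf R$ write $\Sigma_\tau=\Sigma-\tau$ and $\omega_\tau(w)=\omega(w+\tau)$. A function $g$ holomorphic on $\Sigma_\tau$ will be measured on vertical slabs, by
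$$
[g]_t=\Big(\int_{|u-t|<1}|g|^2\,\omega_\tau\Big)^{1/2}.
$$
For $0<\delta<1$, Lemma 1(ii) bounds $\omega$ below where $|v|\le b-\delta/2$ and $u$ is sufficiently negative. The mean value inequality therefore gives constants $C_\delta,u_\delta$, independent of $g$ and $\tau$, such that
$$
|g(w)|\le C_\delta[g]_u\qquad\text{if } |v|\le b-\delta\ \text{ and }\ u+\tau\le u_\delta. \tag{2.3}
$$
Integrals over the plane are recovered from those over slabs by
$$
\int\Theta\,du\,dv=\frac12\int_{\mathbf R}\Big(\int_{|u-t|<1}\Theta\,du\,dv\Big)dt. \tag{2.4}
$$

**Lemma 2.** *Let $M(t)$ be either $e^{\sigma t}$ or $\min(1,e^{\sigma t})$. Suppose that $\tau_n\to-\infty$, that $g_n$ is holomorphic on $\Sigma_{\tau_n}$, and that $[g_n]_t\le CM(t)$ for all $n$ and $t$. Then a subsequence converges locally uniformly on the strip $\{|v|<b\}$ to a holomorphic function $g$, which is $O(M(u))$ on each closed substrip. Along this subsequence,*
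$$
\int g_n(w)\,\psi(\bar w)\,\omega_{\tau_n}\ \longrightarrow\ \int_{\mathbf R}g(u)\,T\psi(u)\,du \tag{2.5}
$$
*for every entire $\psi$ such that $M(u)\psi(u+iv)=O\big((1+u^2)^{-1}\big)$, uniformly for bounded $v$.*

*Proof.* The existence of $g$ and its bound follow from (2.3) and Montel's theorem. Fatou's lemma gives $\int_{|u-t|<1}|g|^2\omega_\infty\le C^2M(t)^2$.

We claim that $g_n\omega_{\tau_n}\to g\omega_\infty$ in $L^1$ of each slab $\{|u-t|<1\}$, both products being extended by zero. Where $|v|<b-\delta$ the convergence is uniform. Where $|v|>b+\delta$ both products vanish for large $n$. On the rest of the slab their $L^1$ norms are at most $C\delta^{1/2}M(t)$, by Cauchy–Schwarz. As $\delta$ is arbitrary, the claim follows.

The integral of $|g_n(w)\psi(\bar w)|\,\omega_{\tau_n}$ over the slab is at most $C(1+t^2)^{-1}$. By (2.4) and dominated convergence, the left side of (2.5) tends to the absolutely convergent integral $\int g(w)\psi(\bar w)\,\omega_\infty$.

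For fixed $|v|<b$, Cauchy's theorem applied to $\zeta\mapsto g(\zeta)\psi(\zeta-2iv)$ gives
$$
\int_{\mathbf R}g(u+iv)\,\psi(u-iv)\,du=\int_{\mathbf R}g(u)\,\psi(u-2iv)\,du .
$$
Integrating this against $\omega_\infty(v)\,dv$ yields (2.5). ∎

## 3. Proof of the Main Proposition

Suppose Proposition 1 to be false. Then there are $a_n\to-\infty$ and nonzero vectors $c^n\in\mathbf C^{m+1}$ such that each function
$$
G_n(w)=\sum_{j=0}^mc^n_j\,k_{a_n-j}(w+a_n)
$$
is $O(e^{(m+1)u})$ on $\Sigma_{a_n}$. Pointwise bounds written with $O$ in this section may depend on $n$, but constants $C$ do not. We pass to subsequences without changing notation.

Since $u$ is bounded above on $\Sigma_{a_n}$ and $\sigma<m+1$, the quantity $\sup_te^{-\sigma t}[G_n]_t$ is finite. Normalize so that
$$
|c^n|+\sup_t\,e^{-\sigma t}[G_n]_t=1. \tag{3.1}
$$

For every $H$ that is holomorphic and $O(e^{-\sigma u})$ on $\Sigma_{a_n}$, we have
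$$
\int G_n\overline H\,\omega_{a_n}=\sum_{j=0}^mc_j^n\,\overline{H(-j)}. \tag{3.2}
$$
Indeed, by (1.1) this holds with $He^{-\varepsilon w^2}$ in place of $H$, for each $\varepsilon>0$. We may let $\varepsilon\to0$ by dominated convergence, because $v$ is bounded and $G_n\overline H=O(e^{(m+1-\sigma)u})$ is integrable over $\Sigma_{a_n}$.

By (2.3) and (3.1), $|G_n(-j)|\le C$ for $0\le j\le m$ and large $n$. Taking $H=G_n$ in (3.2) therefore gives
$$
\int|G_n|^2\,\omega_{a_n}\le C|c^n|. \tag{3.3}
$$

**Step 1: the coefficients tend to zero.** By (3.1) and (3.3), $[G_n]_t\le C\min(1,e^{\sigma t})$. We may assume that $c^n\to c$, and that $G_n\to G$ as in Lemma 2.

For $0<\operatorname{Re}s<\sigma$, take $H(w)=e^{-\bar sw}$ in (3.2) and $\psi(w)=e^{-sw}$ in (2.5). In the limit,
$$
\sum_{j=0}^mc_je^{js}=D(s)\int_{\mathbf R}G(u)e^{-su}\,du .
$$
By (2.2), the polynomial $\sum_{j=0}^m c_j\zeta^j$ vanishes at the $m+1$ distinct points $e,\dots,e^m,\ e^{\pi/(2r)+i/2}$. Hence $c=0$.

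**Step 2: a second limit, which vanishes.** Since $c^n\to0$, (3.1) provides for large $n$ a point $t_n$ with $[G_n]_{t_n}\ge\frac12e^{\sigma t_n}$. The left side tends to zero by (3.3), so $t_n\to-\infty$. Put $\tau_n=a_n+t_n$, and define
$$
g_n(w)=e^{-\sigma t_n}G_n(w+t_n)\qquad\text{on }\Sigma_{\tau_n}.
$$
Then
$$
[g_n]_t\le e^{\sigma t}\ \text{ for all }t,\qquad [g_n]_0\ge\tfrac12 . \tag{3.4}
$$
Write $w_{n,j}=-j-t_n$. After translation, (3.2) implies that for $H$ holomorphic and $O(e^{-\sigma u})$ on $\Sigma_{\tau_n}$,
$$
\Big|\int g_n\overline H\,\omega_{\tau_n}\Big|\le C|c^n|\max_{0\le j\le m}e^{\sigma w_{n,j}}|H(w_{n,j})|. \tag{3.5}
$$

Apply Lemma 2 with $M(t)=e^{\sigma t}$ to obtain a limit $g$. Given $h\in C_0^\infty(\mathbf R)$, let
$$
\psi(w)=\int h(\xi)e^{-(\sigma+i\xi)w}\,d\xi .
$$
Then $e^{\sigma w}\psi(w)$ is rapidly decreasing in $u$, uniformly for bounded $v$. So we may use this $\psi$ in (2.5), and $H(w)=\overline{\psi(\bar w)}$ in (3.5). The right side of (3.5) tends to zero, leaving
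$$
\int_{\mathbf R}g(u)e^{-\sigma u}\Big(\int h(\xi)D(\sigma+i\xi)e^{-i\xi u}\,d\xi\Big)du=0 .
$$
By (2.1), $h(\xi)D(\sigma+i\xi)$ ranges over all of $C_0^\infty(\mathbf R)$. Thus the bounded function $g(u)e^{-\sigma u}$ has vanishing Fourier transform. Consequently $g\equiv0$ on $\{|v|<b\}$.

**Step 3: no mass is lost at the edges of the strip.** Choose $\varepsilon,\delta>0$ with $2\sigma\delta+\varepsilon R\le\frac12|\cos(2\sigma b)|$, and set
$$
\gamma(w)=\frac{e^{-2\sigma w}}{\cosh(\varepsilon w)}\qquad\text{for }|v|<R .
$$
Because $\cosh(\varepsilon w)$ is a positive combination of $e^{i\varepsilon v}$ and $e^{-i\varepsilon v}$, its argument is at most $\varepsilon R\le\frac12$ in absolute value. It follows that $|\gamma|$ is comparable to $e^{-2\sigma u-\varepsilon|u|}$. It also follows that $\operatorname{Re}\gamma/|\gamma|$ is within $2\sigma\delta+\varepsilon R$ of $\cos(2\sigma b)$ on the set
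$$
E=\{w:\ |v|<R,\ \ b-\delta\le|v|\le b+\delta\}.
$$
Therefore
$$
\frac{\operatorname{Re}\gamma}{\cos(2\sigma b)}\ge\tfrac12|\gamma|\qquad\text{on }E. \tag{3.6}
$$

Take $H=\gamma g_n$ in (3.5). This is permitted since $g_n=O(e^{\sigma u})$. Moreover
$$
e^{\sigma w_{n,j}}|H(w_{n,j})|\le e^{-\sigma w_{n,j}}|g_n(w_{n,j})|=e^{\sigma j}|G_n(-j)|\le C .
$$
Hence
$$
\int|g_n|^2\operatorname{Re}\gamma\ \omega_{\tau_n}\to0. \tag{3.7}
$$

Now consider the integral of $|g_n|^2|\gamma|\,\omega_{\tau_n}$ over the part of a slab $\{|u-t|<1\}$ lying outside $E$. By (3.4) it is at most $Ce^{-\varepsilon|t|}$. For each fixed $t$ it tends to zero: where $|v|<b-\delta$, $g_n\to0$ uniformly by Step 2, and where $|v|>b+\delta$, the weight vanishes for large $n$. By (2.4) and dominated convergence,
$$
\int_{\mathbf C\setminus E}|g_n|^2|\gamma|\,\omega_{\tau_n}\to0 .
$$
Together with (3.7), this shows that $\int_E|g_n|^2\operatorname{Re}\gamma\ \omega_{\tau_n}\to0$. By (3.6), $\int_E|g_n|^2|\gamma|\,\omega_{\tau_n}\to0$ as well. Thus $[g_n]_0\to0$, contradicting (3.4). This proves Proposition 1, and with it the Theorem. ∎

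**Comments.** The winding of the worm enters through the last zero in (2.2). The integer zeros alone correspond to the terms of a Taylor series in $z_1$, and would produce no contradiction.

The shape of the two ends of $\mathcal W$ matters only through the connectedness of the sets $I(w)$ and Lemma 1. No rate of convergence is required in that lemma, and strict pseudoconvexity is never used.

When $r>\pi/2$ we have $m=0$, so that $K(\cdot,p_a)$ itself is unbounded for every sufficiently negative $a$.

## References

[B] D. Barrett, *Behavior of the Bergman projection on the Diederich–Fornæss worm*, Acta Math. **168** (1992), 1–10.

[BL] S. Bell and E. Ligocka, *A simplification and extension of Fefferman's theorem on biholomorphic mappings*, Invent. Math. **57** (1980), 283–289.

[BS1] H. Boas and E. Straube, *Equivalence of regularity for the Bergman projection and the $\bar\partial$–Neumann operator*, Manuscripta Math. **67** (1990), 25–33.

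[BS2] ———, *Sobolev estimates for the $\bar\partial$–Neumann operator on domains in $\mathbf C^n$ admitting a defining function that is plurisubharmonic on the boundary*, Math. Z. **206** (1991), 81–88.

[BS3] ———, *Global regularity of the $\bar\partial$–Neumann problem: a survey of the $L^2$-Sobolev theory*, in Several Complex Variables, MSRI Publ. **37** (1999); arXiv:math/9612204.

[Ca] D. Catlin, *Subelliptic estimates for the $\bar\partial$–Neumann problem on pseudoconvex domains*, Ann. of Math. **126** (1987), 131–191.

[CNS] D.-C. Chang, A. Nagel and E. M. Stein, *Estimates for the $\bar\partial$–Neumann problem in pseudoconvex domains of finite type in $\mathbf C^2$*, Acta Math. **169** (1992), 153–228.

[Che] S.-C. Chen, *A counterexample to the differentiability of the Bergman kernel function*, Proc. Amer. Math. Soc. **124** (1996), 1807–1810.

[Ch] M. Christ, *Global $C^\infty$ irregularity of the $\bar\partial$–Neumann problem for worm domains*, J. Amer. Math. Soc. **9** (1996), 1171–1185.

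[DF] K. Diederich and J. E. Fornæss, *Pseudoconvex domains: an example with nontrivial Nebenhülle*, Math. Ann. **225** (1977), 275–292.

[Ki] C. O. Kiselman, *A study of the Bergman projection in certain Hartogs domains*, Proc. Sympos. Pure Math. **52**, Part 3 (1991), 219–231.

[KP] S. G. Krantz and M. M. Peloso, *Analysis and geometry on worm domains*, J. Geom. Anal. **18** (2008), 478–510; arXiv:0710.4087.

[L] E. Ligocka, *Remarks on the Bergman kernel function of a worm domain*, Studia Math. **130** (1998), 109–113.

[LM] R. Lockhart and R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa **12** (1985), 409–447.

[Sim] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations **5** (1997), 391–407.

[Siu] Y.-T. Siu, *Non Hölder property of Bergman projection of smooth worm domain*, in Aspects of Mathematics: Algebra, Geometry and Several Complex Variables (N. Mok, ed.), University of Hong Kong.
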